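\documentclass[11pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\title{Classification of finite-dimensional simple $n$-Lie algebras\\ in characteristic $p>3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\def\cD{\mathcal{D}}
\def\fm{\mathfrak{m}}
\def\fs{\mathfrak{s}}
\def\um{\underline{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Co}{Co}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

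\begin{document}
\maketitle

\begin{abstract}
We classify the finite-dimensional simple $n$-Lie algebras, for every $n>2$, over an algebraically closed field of characteristic $p>3$. They are the vector product algebra and three series built on divided power algebras. The main step is to show that the dual of the Lie algebra of inner derivations contains a decomposable exterior form.
\end{abstract}

\section*{Introduction}
In 1985 V.\ T.\ Filippov \cite{F1} defined an $n$-Lie algebra to be a vector space with an alternating $n$-linear bracket such that
\begin{equation}\label{FJ}
[a_1,\dots,a_{n-1},[b_1,\dots,b_n]]=\sum_{i=1}^n[b_1,\dots,[a_1,\dots,a_{n-1},b_i],\dots,b_n].
\end{equation}
His basic examples were the vector product algebra $O^n$, of dimension $n+1$, and the Jacobian of $n$ functions, which had appeared in Nambu's mechanics \cite{N}.

Let $n>2$ and let the base field be algebraically closed. In characteristic $0$, Ling \cite{L} proved that $O^n$ is the only finite-dimensional simple $n$-Lie algebra. Cantarini and Kac \cite{CK1} showed that there are exactly three more in the linearly compact class, called $S^n$, $W^n$ and $SW^n$. In \cite{CK2} they went on to classify the simple linearly compact generalized Nambu-Poisson algebras. For recent work on infinite-dimensional examples in characteristic $0$ see \cite{COT}, \cite{M}.

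In characteristic $p$ Ling's theorem fails. Further finite-dimensional examples were constructed by Filippov \cite{F2}, Pozhidaev \cite{P1}, \cite{P2} and Dzhumadildaev \cite{D1}, \cite{D2}, but to our knowledge no classification was known for any $n>2$ and any $p$. Ling's proof uses highest weight theory. The proofs of Cantarini and Kac use the classification of simple linearly compact Lie superalgebras, which has no modular counterpart.

In this paper we solve the problem for all $p>3$ and all $n>2$. Let $\cO(r;\um)$, where $\um=(m_1,\dots,m_r)$ and $m_i\geq1$, be the divided power algebra with basis $x^{(a)}$, $0\le a_i<p^{m_i}$. Its dimension is $p^{|\um|}$, where $|\um|=\sum m_i$. Let $\bar x$ be its monomial of top degree, and write $\epsilon_i$ for the $i$-th unit vector. For an invertible element $h$ and $c\in\F^n$, consider the following brackets:
\begin{align}
[f_1,\dots,f_n]&=h\det\big((\partial_i+c_i)f_j\big)_{i,j=1}^n&&\text{on }\cO(n;\um),\label{S}\\
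[f_1,\dots,f_n]&=h\det\begin{pmatrix}f_1&\dots&f_n\\ \partial_1f_1&\dots&\partial_1f_n\\ \vdots&&\vdots\\ \partial_{n-1}f_1&\dots&\partial_{n-1}f_n\end{pmatrix}&&\text{on }\cO(n-1;\um),\label{W}\\
[f_1,\dots,f_n]&=\sum_{j=1}^n(-1)^{n-j}\det(f_1,\dots,\widehat{f_j},\dots,f_n)\,\partial f_j&&\text{on }\cO(1;m)^{n-1}.\label{SW}
\end{align}
We denote by $\cN'$ the derived algebra and by $Z(\cN)$ the center of an $n$-Lie algebra $\cN$.

\begin{theorem}\label{main}
Let $n>2$ and let $\F$ be algebraically closed of characteristic $p>3$. The following $n$-Lie algebras are simple, and every finite-dimensional simple $n$-Lie algebra over $\F$ is isomorphic to one of them. In b) and c), $h=1+\gamma\bar x$ with $\gamma\in\{0,1\}$.
\begin{itemize}
\item[a)] The vector product algebra $O^n$.
\item[b)] $S^n(\um;c,\gamma)=\cN'/Z(\cN')$, where $\cN$ is the algebra (\ref{S}) and $c\in\{0,\epsilon_1,\dots,\epsilon_n\}$. Its dimension is $p^{|\um|}-2$ if $c=0$ and $\gamma=0$, it is $p^{|\um|}$ if $nc\neq0$, and it is $p^{|\um|}-1$ otherwise.
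\item[c)] $W^n(\um;\gamma)=\cN'$, where $\cN$ is the algebra (\ref{W}). Its dimension is $p^{|\um|}-1$ if $p\mid n$, and $p^{|\um|}$ otherwise.
\item[d)] The algebra $SW^n(m)$ given by (\ref{SW}), of dimension $(n-1)p^m$.
\end{itemize}
If $p\nmid n-1$, the value $\gamma=1$ is needed only in b) with $c=0$.
\end{theorem}

In particular there are finitely many simple $n$-Lie algebras of each dimension. The theorem is the $n$-ary analogue of the generalized Kostrikin-Shafarevich conjecture. In contrast with the case $n=2$, there are no Hamiltonian or contact series, and nothing exceptional happens for $p=5$. Permutations of the variables give repetitions in the list, and we do not examine whether there are others.

The Lie algebra $L$ of inner derivations of an $n$-Lie algebra $V$ is a quotient of $\Lambda^{n-1}V$, so that $L^*\subset\Lambda^{n-1}V^*$. The proof of Theorem \ref{main} rests on the following result.

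\begin{theorem}\label{point}
If $V$ is a finite-dimensional simple $n$-Lie algebra, with $n>2$ and $p>3$, then $L^*$ contains a non-zero decomposable form.
\end{theorem}

For Nambu-Poisson brackets with $n>2$, decomposability is known to follow from the Leibniz rule \cite{AG}, \cite{G}. Here no associative product is given, and we argue in the opposite direction, recovering a commutative algebra from a single decomposable form. The proof of Theorem \ref{point} uses Kostrikin's sandwich elements and the Block-Wilson-Strade-Premet classification of simple Lie algebras. That classification is not used anywhere else. The last two sections adapt the method of filtrations and coinduced modules developed for Lie algebras in \cite{KS}, \cite{Bla}, \cite{K}, \cite{W2}.

From now on $n>2$ and $\F$ is algebraically closed of characteristic $p>3$. The letter $V$ always denotes a finite-dimensional $n$-Lie algebra.

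\section{Inner derivations of $n$-Lie algebras}
For $a=(a_1,\dots,a_{n-1})$ set $D(a)v=[a_1,\dots,a_{n-1},v]$, and let $L\subset\End V$ be the span of all $D(a)$. The ideals of $V$ are its $L$-submodules. We call $V$ {\em simple} if $V'\neq0$ and the $L$-module $V$ is irreducible, and {\em perfect} if $V'=V$.

For $\lambda\in V^*$ define $d\lambda\in\Lambda^nV^*$ by $d\lambda(v_1,\dots,v_n)=\lambda([v_1,\dots,v_n])$. Then $V$ is perfect if and only if $d$ is injective. All contractions $\iota_vd\lambda$ lie in $L^*$. The {\em support} of a form $\pi$ is the least subspace $B\subset V^*$ with $\pi\in\Lambda B$. The support of $d\lambda$ is $\lambda L$, where $\lambda x$ stands for $\lambda\circ x$.

Identity (\ref{FJ}) can be written in two ways, with $u=(u_1,\dots,u_{n-2})$ in the second:
\begin{align}
[D(a),D(b)]&=\sum_iD(b_1,\dots,D(a)b_i,\dots,b_{n-1}),\label{R1}\\
D([b_1,\dots,b_n],u)&=\sum_i(-1)^{n-i}D(b_1,\dots,\widehat{b_i},\dots,b_n)D(b_i,u).\label{R2}
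\end{align}
If we freeze $k$ arguments of the bracket, $V$ becomes an $(n-k)$-Lie algebra. Freeze $u_1,\dots,u_{n-3}$ and put $D_{a,b}=D(u_1,\dots,u_{n-3},a,b)$. By (\ref{R1}) and the skew-symmetry of the commutator,
$$D_{[a,b,c],e}+D_{c,[a,b,e]}+D_{[c,e,a],b}+D_{a,[c,e,b]}=0.$$
Expand each term by (\ref{R2}) and divide by $2$. Writing $x\circ y=xy+yx$, we get
\begin{equation}\label{Pf}
D_{a,b}\circ D_{c,e}+D_{b,c}\circ D_{a,e}+D_{c,a}\circ D_{b,e}=0.
\end{equation}

\begin{lemma}\label{linalg}
a) A subspace of $\Lambda^kV^*$ consisting of decomposable forms either lies in $\Lambda^kB$ with $\dim B=k+1$, or consists of multiples of a fixed decomposable $(k-1)$-form.

b) A $k$-form, $k\geq2$, is decomposable if all its contractions with $k-2$ vectors are.
\end{lemma}
\pf Part a) is the classical description of the linear spaces on a Grassmannian. For b), let $\pi\neq0$ and $k\geq3$. By induction all $\iota_v\pi$ are decomposable. Suppose they have a common linear factor $\xi\neq0$. Then $\iota_v(\xi\wedge\pi)=\xi(v)\pi$. So $\xi\wedge\pi$ is killed by a hyperplane and is therefore zero, which gives $\pi=0$. Hence, by a), the support of $\pi$ has dimension $k$. \qed

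Let $P$ be the space of quadratic forms $x\mapsto\phi(x^2)$ on $L$, where $\phi$ runs over $(\End V)^*$. It is an $L$-submodule of $S^2L^*$.

\begin{lemma}\label{square}
a) If $\omega\in L^*$ and $\omega^2\in P$, then $\omega$ is decomposable.

b) Let $K\subset V$ be a subalgebra, and let the operators $D(a)$, $a\in K^{n-1}$, act on a one-dimensional subquotient of $V$ by scalars $\pi(a)$. Then $\pi$ is decomposable, and $\pi=0$ if $K$ is perfect.
\end{lemma}
\pf By (\ref{Pf}), the $2$-forms obtained by contraction from $\omega$ or $\pi$ satisfy the Pl\"ucker relation, so Lemma \ref{linalg}b) applies. In b), identity (\ref{R2}) then gives $\pi([b_1,\dots,b_n],u)=\pm(\pi\wedge\iota_u\pi)(b_1,\dots,b_n)=0$. \qed

The next lemma follows from Kasymov's Engel theorem \cite{Ka}. We include the short proof.

\begin{lemma}\label{engel}
If $V$ is simple, then some $D(a)$ is not nilpotent.
\end{lemma}
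\pf Let $V$ be any $n$-Lie algebra in which all $D(a)$ are nilpotent. It suffices to show that for each subalgebra $K$ the span $D(K,\dots,K)$ is nil. This is clear for $n=2$, and we use induction on $n$ and $\dim K$. Let $K_1$ be a maximal subalgebra of $K$. By Engel's theorem there is $v\in K\setminus K_1$ with $[K_1,\dots,K_1,v]\subset K_1$. Then $K=K_1+\F v$ and $K_1$ is an ideal of $K$. So $D(K,\dots,K)$ is the sum of the nil ideal $D(K_1,\dots,K_1)$ and the subalgebra $D(v,K,\dots,K)$. The latter is nil by induction on $n$, with $v$ frozen. Hence the sum is nil. \qed

\begin{proposition}\label{perfect}
If $V$ is simple, then $L=[L,L]$.
\end{proposition}
\pf Let $\omega\in L^*$ vanish on $[L,L]$. By (\ref{R1}), $\omega$ is an $L$-invariant form on $V$, so its kernel is an ideal. Choose a non-nilpotent $x=D(a)$ and let $V^\alpha$ be its generalized eigenspaces. We claim that
\begin{equation}\label{claim}
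\omega(w,u,b)=0
\end{equation}
for all $w\in V^\alpha$ with $\alpha\neq0$, all subsequences $u$ of $a$ of length $l$, and all $b\in V^{n-2-l}$. For $l=0$ this says that $\omega$ has a non-zero kernel, so that $\omega=0$.

For $l=n-2$ the claim follows from invariance under $x$, since $xa_i=0$. Assume it for $l+1$. We may suppose that $a_1$ does not occur in $u$ and that each $b_j$ lies in some $V^\beta$. The operator $y=D(w,a_2,\dots,a_{n-1})$ kills $u$ and sends $a_1$ to $-xw$. Hence
$$\omega(xw,u,b)=\sum_j\omega(a_1,u,b_1,\dots,yb_j,\dots).$$
By induction the $j$-th term vanishes unless $b_j\in V^{-\alpha}$ and all other $b_i$ lie in $V^0$. As $x$ is invertible on $V^\alpha$, only the case $b=(w',b')$ remains, with $w'\in V^{-\alpha}$ and the entries of $b'$ in $V^0$. Put $\langle w,w'\rangle=\omega(w,u,w',b')$. Then
$$\langle xw,w'\rangle=\omega(a_1,u,[w,a_2,\dots,a_{n-1},w'],b'),$$
and the same holds with $w$ and $w'$ interchanged. Therefore $\langle xw,w'\rangle=-\langle xw',w\rangle=\langle w,xw'\rangle$. Since $\alpha\neq-\alpha$, it follows that $\langle V^\alpha,V^{-\alpha}\rangle=0$. This proves (\ref{claim}). \qed

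\section{$n$-Lie algebras of Cartan type}
Let $\cO(r)$ be the algebra with basis $x^{(a)}$, $a\in\mathbb{Z}_+^r$, product $x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$, and derivations $\partial_ix^{(a)}=x^{(a-\epsilon_i)}$. It is graded by $|a|=\sum a_i$. For $\cO=\cO(r;\um)$ let $\cO'=\sum\partial_i\cO$. This is the span of the monomials other than $\bar x$.

\begin{example}\label{jac}\em
Let $D_1,\dots,D_n$ be commuting derivations of a commutative algebra $R$, and let $g\in R$. Then $g\det(D_if_j)$ satisfies (\ref{FJ}). Indeed, this is an identity between differential polynomials with integer coefficients. It can be checked on complex power series with $g(0)\neq0$, where a change of variables reduces it to Filippov's case $g=1$.

Take $R=\cO[t,t^{-1}]$ and $g=ht^{1-n}$, with the derivations $\partial_i+c_it\partial_t$, resp.\ $t\partial_t,\partial_1,\dots,\partial_{n-1}$. The subalgebra $t\cO$ is then (\ref{S}), resp.\ (\ref{W}). The algebra (\ref{SW}) is formed by the linear forms in the $t_i$ inside $\cO(1;m)[t_1,\dots,t_{n-1}]$, with $g=1$. So all three are $n$-Lie algebras.
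\end{example}

\begin{example}\label{standard}\em
With $h=1$ and $c=0$, the same formulas define brackets on $\cO(n)$, $\cO(n-1)$ and $\cO(1)^{n-1}$. We call these the {\em standard} algebras of types $S$, $W$ and $SW$. We write $r=n$, $n-1$, $1$ for the number of variables, so that the bracket has degree $-r$. If an algebra (\ref{S}) or (\ref{W}) is filtered by the order of vanishing, the associated graded bracket is $h(0)$ times the standard one.

In types $S$ and $W$, freezing $n-2$ arguments among $1,x_1,\dots,x_r$ gives the brackets
$$\{f,g\}_{ij}=\partial_if\,\partial_jg-\partial_jf\,\partial_ig.$$
The operators $\{f,\cdot\}_{ij}$ with $f$ quadratic span $sl_r$. Since $p>3$, the $sl_r$-modules $\cO(r)_k$ are irreducible for $k\le3$.

In type $SW$, let $e_i$ be the standard basis and $E_{ij}$ the matrix units. Then
\begin{equation}\label{SWder}
D(e_1,\dots,e_{n-1})=\partial,\qquad D(e_1,\dots,e_{j-1},x^{(k+1)}e_i,e_{j+1},\dots,e_{n-1})=\delta_{ij}x^{(k+1)}\partial-x^{(k)}E_{ij}.
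\end{equation}
\end{example}

The following lemma is an analogue of the normal forms of volume forms due to Tyurin \cite{T} and Wilson \cite{W3}.

\begin{lemma}\label{normal}
Every algebra (\ref{S}) or (\ref{W}) is isomorphic to one with $h=1+\gamma\bar x$, $\gamma\in\{0,1\}$, and $c\in\{0,\epsilon_1,\dots,\epsilon_n\}$. If $p\nmid n-1$ one can take $\gamma=0$, except in (\ref{S}) with $c=0$.
\end{lemma}
\pf In case (\ref{W}) put $c=0$. If $c\neq0$, choose $i$ with $c_i\neq0$ and $m_i$ least possible, and replace $x_i$ by $\sum c_jx_j$. This preserves $\cO$ and makes $c=\epsilon_i$. A constant factor in the bracket does not change the isomorphism class, so let $h(0)=1$.

Put $\nabla_j=\partial_j+c_j$, and let $g$ be a product of two elements of the maximal ideal. Then $g^p=0$ and $g^{p-1}\partial_jg=0$. For a fixed $i$ set
$$\phi=\sum_{k<p}\frac{g^k}{k!}\partial_i^k,\qquad \Phi=\sum_{k<p}\frac{g^k}{k!}\nabla_i^k.$$
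Then $\phi$ is an automorphism of $\cO$, $\Phi=\Phi(1)\phi$, and $\nabla_j\Phi=\Phi\nabla_j+(\partial_jg)\Phi\nabla_i$. Taking determinants, we see that $\Phi$ is an isomorphism from the algebra defined by $h$ to the one defined by
$$h'=\phi(h)(1+\partial_ig)^{-1}\Phi(1)^{1-n}.$$
Any monomial $x^{(a)}\neq1,\bar x$ equals $\partial_ix^{(a+\epsilon_i)}$ for some $i$ such that $x^{(a+\epsilon_i)}$ lies in $\cO$ and involves at least two variables. Taking for $g$ a multiple of $x^{(a+\epsilon_i)}$, we remove $x^{(a)}$ from $h$ at the cost of terms of higher degree. In this way we reach $h=1+\gamma\bar x$. Rescaling a variable $x_j$ with $c_j=0$ makes $\gamma\in\{0,1\}$.

Let $p\nmid n-1$. In case (\ref{W}), the substitution $f\mapsto\varphi f$ multiplies $h$ by $\varphi^{n-1}$, and we take $\varphi=1-\gamma\bar x/(n-1)$. In case (\ref{S}) with $c=\epsilon_1$, take $i=1$ and $g$ in the ideal $I$ generated by $\prod_{j>1}x_j^{(p^{m_j}-1)}$. As $I^2=0$, we get $h'=h-(\partial_1+n-1)g$, and $\partial_1+n-1$ is invertible on $I$. \qed

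\begin{proposition}\label{simple}
The algebras in Theorem \ref{main} are simple and have the stated dimensions.
\end{proposition}
\pf For $O^n$ we have $L=so_{n+1}$, which is irreducible. By (\ref{SWder}), a non-zero ideal of $SW^n(m)$ contains a constant vector, hence all of them, hence all $x^{(k)}e_i$ with $k<p^m-1$. Applying $xE_{ij}$ we get the remaining basis elements.

Let $\cN$ be as in b) or c). Consider a graded subspace of $\cO$ which is not contained in $\F$ and is stable under $\{f,\cdot\}_{ij}$ for all $f\in\cO'$. It contains all $x_j$, hence all $\partial_i\cO'$, and finally the elements $\partial_j\bar x=\{x_i^{(3)},\partial_i^2\bar x\}_{ij}$. So it contains $\cO'$. This applies to $\gr\cN'$, and then to $\gr J$ for every ideal $J$ of $\cN'$ with $\gr J\not\subset\F$. Such ideals thus have codimension at most $1$ in $\cN$. One of them is $\cN''$, and it follows that $\cN'$ is perfect. A perfect algebra has no ideal of codimension $1$, so all these ideals equal $\cN'$. Any other non-zero ideal is one-dimensional, hence central by Lemma \ref{square}b). So $\cN'/Z(\cN')$ is simple.

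By Cramer's rule, a central element of $\cN'$ is killed by the $n$ operators in the rows of the determinant. Hence $Z(\cN')=0$, except in b) with $c=0$, where $Z(\cN')=\F\cap\cN'$.

A Jacobian is a divergence. By Example \ref{jac}, $h^{-1}\cN'$ therefore lies in $\sum(\partial_i+nc_i)\cO$ in case b), and in $n\cO+\cO'$ in case c). So $\cN'=h\cO'$ if $nc=0$, resp.\ if $p\mid n$. This space contains $1$ exactly when $\gamma=0$. In the remaining cases $\bar x\in\cN'$, so that $\cN'=\cN$. Indeed, in c) we have $[\bar x,x_1,\dots,x_{n-1}]=n\bar x$. In b) with $c=\epsilon_1$ we have $[f,x_2,\dots,x_n]=(\partial_1+n)f$ for $f$ in the ideal $I$ of the preceding proof. \qed

\section{Existence of decomposable forms}
We shall use three known results on finite-dimensional algebras over $\F$.

\begin{itemize}
\item[(A)] \cite{B} Let $R$ be a Lie or associative algebra with non-zero product and with no proper non-zero ideal stable under all derivations. Then $R$ is the tensor product of a simple algebra and $\cO(N;\underline1)$, for some $N\geq0$.

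\item[(B)] \cite{PS2} A simple Lie algebra $\fs$ is classical, of filtered Cartan type, or a Melikian algebra. In the last two cases its natural filtration $\fs=\fs_{(-q)}\supset\dots\supset\fs_{(s)}\supsetneq\fs_{(s+1)}=0$, with quotients $\fs_j$, has the following properties:
\begin{itemize}
\item[(B1)] $s>2q$;
\item[(B2)] $\dim\fs_{-q}=1$, or the image of $\fs_0$ in $gl(\fs_{-q})$ contains $sl(\fs_{-q})$ or $sp(\fs_{-q})$;
\item[(B3)] for $0<j<q$ the map $\fs_j\to\Hom(\fs_{-q},\fs_{j-q})$ is surjective.
\end{itemize}

\item[(C)] \cite[Theorem 2.6]{BMP} If $\fs$ is simple, then $\Der\fs/\fs$ is solvable.
\end{itemize}

Properties (B1)--(B3) are read off from the definitions \cite{PS1}, \cite{St}. For the Lie algebras of types $W$, $S$, $H$ one has $q=1$ and $s\geq p-2$. For type $K$ one has $q=2$, $s\geq14$, $\fs_{-2}=\F1$, and $\fs_1$ contains the elements $tx_i$, where $t$ is the variable of weight $2$. For the Melikian algebras one has $q=3$, $s\geq23$, $\fs_{-3}=\langle\partial_1,\partial_2\rangle$, $\fs_0=gl_2$, $\fs_1=\langle x_1,x_2\rangle$ and $\fs_2=\langle x_i\tilde\partial_j\rangle$.

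Let $V$ be simple. By Lemma \ref{square}a), in proving Theorem \ref{point} we may assume:
\begin{equation}\label{nosq}
P\text{ contains no }\omega^2\text{ with }0\neq\omega\in L^*.
\end{equation}
This assumption is in force until the end of the section.

\begin{lemma}\label{sandwich}
Let $c\in\End V$ satisfy $[c,[c,L]]\subset\F1$. Then $[c,[c,L]]=0$, and $[c,L]$ consists of nilpotent operators.
\end{lemma}
\pf Write $(\ad c)^2x=\omega(x)1$ for $x\in L$. Then $(\ad c)^4(x^2)=6\,\omega(x)^21$, so $\omega^2\in P$ and $\omega=0$. Next, $0=(\ad c)^2[x,y]=2[[c,x],[c,y]]$, so $[c,L]$ is commutative. Let $\chi(x)$ be a joint eigenvalue of the operators $[c,x]$. Since $(\ad c)^2(x^2)=2[c,x]^2$, we have $\chi^2\in P$, so $\chi=0$. \qed

Put $\bar L=(L+\F1)/\F1$. For a subspace $C\subset\bar L$, let $\tilde C$ be its preimage in $L+\F1$.

\begin{lemma}\label{summand}
Every minimal ideal $I$ of $\bar L$ is simple and is a direct summand.
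\end{lemma}
\pf We first show that the associative algebra $R$ generated by $\tilde I$ is simple. Let $J\subset R$ be the annihilator of a simple quotient of the $R$-module $V$. For large $k$ the ideal $J^k$ is idempotent, hence stable under $\ad L$. So $J^kV$ is a proper $L$-submodule, and $J^k=0$. Thus $J$ is the unique maximal ideal of $R$. By the same argument, $J$ contains no non-zero ideal stable under $\ad L$. By (A), $R$ is a matrix algebra over its center $Z\cong\cO(N;\underline1)$. For $c\in Z$ we have $[c,L]\subset Z$, so Lemma \ref{sandwich} shows that $[c,L]$ lies in the maximal ideal of $Z$. Hence $J$ is stable under $\ad L$, and $J=0$.

If $I$ is abelian, Lemma \ref{sandwich} applies to all elements of $\tilde I$. Their commutators are then nilpotent scalars. So $R$ is commutative and $R=\F$, which is absurd.

By (A), therefore, $I=\fs\otimes\cO(N;\underline1)$ with $\fs$ simple. Suppose $N>0$. Let $\fm$ be the maximal ideal of $\cO(N;\underline1)$ and let $C=\fs\otimes\bar x$. Since $C\subset[\fs\otimes\fm,\fs\otimes\fm]$, we have $[\bar L,C]\subset\fs\otimes\fm$, and so $[C,[C,\bar L]]=0$. By Lemma \ref{sandwich}, $\tilde C$ is commutative and $[\tilde C,\tilde I]\subset\tilde C$ is spanned by nilpotent operators. This non-zero ideal of $\tilde I$ generates a nilpotent ideal of $R$, a contradiction.

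So $I=\fs$. By Proposition \ref{perfect} and (C), $\bar L$ acts on $\fs$ by inner derivations. Hence $\bar L$ is the direct sum of $\fs$ and its centralizer. \qed

Write $\bar L=\fs\oplus\fs'$ with $\fs$ simple.

\begin{lemma}\label{classical}
The algebra $\fs$ is classical.
\end{lemma}
\pf Suppose not. Let $L_0\subset L$ be the preimage of $\fs_{(0)}\oplus\fs'$, and let $C=\fs_{(s)}$. By (B1), Lemma \ref{sandwich} applies to all $c\in\tilde C$. Polarization gives $[c,[c',L]]=0$ for $c,c'\in\tilde C$. For $x,y\in L$, the operator
$$[[c,x],[c',y]]=[c,[x,[c',y]]]$$
is nilpotent by Lemma \ref{sandwich} and scalar by (B1), so it is zero. Thus $[\tilde C,L]$ is spanned by commuting nilpotent operators, and it is stable under $\ad L_0$. Hence $[\tilde C,L]V$ lies in a maximal $L_0$-submodule $V_1\subsetneq V$.

Take $c\in\tilde C\setminus\F1$. It commutes with $L_0$ on $V/V_1$, so after subtracting a scalar we have $cV\subset V_1$. Then $LcV\subset V_1$ as well. So $V_2=\{v\in V_1\mid Lv\subset V_1\}$ is non-zero. It is not an $L$-submodule, so there are $v\in V_2$ and $\lambda\in V_1^\perp$ for which the bilinear form $\lambda(xyv)$ on $L$ is non-zero. This form is symmetric and vanishes for $x\in L_0$. We conclude that $P\cap S^2(\fs/\fs_{(0)})^*\neq0$.

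Let $P_1\neq0$ be the space of $\fs_{(1)}$-invariants in this intersection, and let $\beta\in P_1$. Suppose that the radical of $\beta$ contains $\fs_{(j-q+1)}$, where $0<j<q$. For $y\in\fs_{(j)}$ we have $\beta([y,u],u)=0$. By (B3) this gives $\beta(\fs_{(j-q)},u)=0$ for all $u\notin\fs_{(1-q)}$, hence for all $u$. By descending induction on $j$ we get $P_1\subset S^2(\fs_{-q})^*$. By (B2) the latter is an irreducible $\fs_0$-module, so it equals $P_1$. This contradicts (\ref{nosq}). \qed

\noindent{\bf Proof of Theorem \ref{point}.} Take the $sl_2$-triple of a long root of $\fs$. Its semisimple element has eigenvalues among $0,\pm1,\pm2$ on $\bar L$, and the eigenspaces for $\pm2$ are one-dimensional. These five numbers are distinct in $\F$. A lift of the semisimple element decomposes $L$ into generalized eigenspaces $L^\alpha$, and for $\alpha\neq0$ these map injectively to $\bar L$. So the triple lifts to an $sl_2$-triple $e,h,f$ in $L$ with $L^2=\F e$, $L^{-2}=\F f$ and $[e,L^1]=0$.

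It follows that $(\ad e)^2x=\chi(x)e$ with $0\neq\chi\in L^*$, and $(\ad e)^4(x^2)=6\chi(x)^2e^2$. By (\ref{nosq}) we have $e^2=0$, and likewise $f^2=0$. Then $efe=e$ and $fef=f$. Hence $V=V^1\oplus V^0\oplus V^{-1}$ with respect to $h$, the operator $ef$ is the projection onto $V^1$, and $\ker e=V^1\oplus V^0$.

Let $\omega\in L^*$ be $1$ on $e$ and $0$ on the other $L^\alpha$. Let $a$ be a tuple of eigenvectors of $h$ with $\omega(a)=1$. Then $D(a)=e$, so $e$ kills the entries of $a$. We may thus write $a=(w_1,\dots,w_k,u)$, where $w_i\in V^1$, the entries of $u$ lie in $V^0$, and $k\equiv2\pmod p$. For $w\in V^1$ and any tuple $u'$ in $V^0$ of the same length as $u$, interchanging $fw_i$ and $w$ in the bracket gives
\begin{equation}\label{rankone}
D(w_1,\dots,fw_i,\dots,w_k,u')\,w=-\omega(w_1,\dots,w_{i-1},w,w_{i+1},\dots,w_k,u')\,w_i.
\end{equation}
Now $h=-[f,e]=-\sum_iD(w_1,\dots,fw_i,\dots,w_k,u)$. By (\ref{rankone}), every $w=hw\in V^1$ lies in the span of the $w_i$. So $k=\dim V^1$ for every such tuple $a$. This means that $\omega$ is the product of a volume form on $V^1$ and the form $\omega_0(u')=\omega(w_1,\dots,w_k,u')$ on $V^0$.

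By (\ref{rankone}), $D(fw_1,w_2,\dots,w_k,u')$ multiplies $w_1$ by $-\omega_0(u')$. If $\deg\omega_0\geq2$, apply (\ref{Pf}) to $w_1$, with $fw_1,w_2,\dots,w_k$ among the frozen arguments. Lemma \ref{linalg}b) shows that $\omega_0$ is decomposable. Hence so is $\omega$. \qed

\section{The main construction}
From now on $V$ is simple.

\begin{definition}
A subspace $B\subset V^*$ is called good if $\dim B=n$ and $\Lambda^{n-1}B\subset L^*$.
\end{definition}

\begin{example}\label{goodW}\em
Let $\lambda\neq0$ and $d\lambda\wedge\lambda=0$. Then $\ker\lambda$ is a subalgebra. Lemma \ref{square}b), applied to $V/\ker\lambda$, shows that $d\lambda$ is decomposable. Its support is a good subspace containing $\lambda$.
\end{example}

Let $\omega=\alpha_1\wedge\dots\wedge\alpha_{n-1}$ be a non-zero element of $L^*$. Let $E$ be its support, let $K=E^\perp$, and choose $e_j\in V$ with $\alpha_i(e_j)=\delta_{ij}$. If two entries of $a$ lie in $K$, then $\omega([D(b),D(a)])=0$ for all $b$, by (\ref{R1}). So $D(a)$ annihilates $\omega$. In other words, it preserves $K$ and has trace zero on $V/K$. In particular, for $\alpha\in E$ the form $d\alpha$ vanishes when three arguments lie in $K$. Hence
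$$d\alpha\wedge\beta=\rho(\alpha,\beta)\wedge\omega\qquad(\alpha,\beta\in E)$$
for a unique $\rho(\alpha,\beta)\in\Lambda^2K^*$. Put $\rho_{ij}=\rho(\alpha_i,\alpha_j)$ and freeze $e_3,\dots,e_{n-1}$. Then $K$ is a $3$-Lie subalgebra. Up to a fixed sign, $D_{k,k'}$ acts on $V/\langle\alpha_1,\alpha_2\rangle^\perp$ by the value at $(k,k')$ of the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}-\rho_{12}&\rho_{11}\\-\rho_{22}&\rho_{21}\end{pmatrix}.
\end{equation}
Its trace is zero, since $D_{k,k'}$ kills $e_3,\dots,e_{n-1}$. Therefore
\begin{equation}\label{sym}
d\alpha\wedge\beta=d\beta\wedge\alpha\qquad(\alpha,\beta\in E).
\end{equation}

\begin{lemma}\label{twodim}
Let $K$ be a $3$-Lie algebra and let $\theta:\Lambda^2K\to sl_2$ be a surjective linear map which satisfies (\ref{R1})--(\ref{Pf}) in place of $D$. Then all products of two matrix entries of $\theta$ vanish in $\Lambda^4K^*$, and the supports of the entries span a space of dimension at least $4$.
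\end{lemma}
\pf Suppose that all $\theta(a,b)$ are nilpotent. Then each $\theta(a,\cdot)$ has rank at most $1$. If $\theta(a,b)$ and $\theta(a',b')$ are independent, this forces $\theta(a,b')=\theta(a',b)=0$, and $\theta(a+a',\cdot)$ has rank at least $2$, a contradiction. So we may assume
$$\theta=\begin{pmatrix}\kappa&\varphi\\ \psi&-\kappa\end{pmatrix},\qquad\theta(a,b)=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Let $x=D(a,b)$ act on $\Lambda K^*$ as the derivation extending its transpose. By (\ref{R1}), $\varphi,\kappa,\psi$ have weights $2,0,-2$. Write $K=\langle a,b\rangle\oplus K_1$, where $K_1$ is the $\kappa$-orthogonal complement. Then $K_1$ is $x$-stable, and
$$\kappa=a^*\wedge b^*+\kappa_1,\quad\varphi=a^*\wedge\varphi_a+b^*\wedge\varphi_b+\varphi_1,\quad\psi=a^*\wedge\psi_a+b^*\wedge\psi_b+\psi_1,$$
where the forms with subscripts live on $K_1$. Here $a^*,b^*$ have weight $0$, the forms $\varphi_a,\varphi_b$ have weight $2$, and $\psi_a,\psi_b$ have weight $-2$. For $k,k'\in K_1$, identity (\ref{R2}) reads
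$$\theta(xk,k')=\theta(a,b)\theta(k,k')+\theta(b,k)\theta(a,k')-\theta(a,k)\theta(b,k').$$
The last two terms are diagonal. The off-diagonal entries therefore show that the support of $\varphi_1$ has weight $1$ and that of $\psi_1$ has weight $-1$. The trace gives $2\kappa_1=\varphi_a\wedge\psi_b-\varphi_b\wedge\psi_a$.

Identity (\ref{Pf}) says that $\kappa\wedge\kappa+\varphi\wedge\psi=0$. Its part of degree two in the $1$-forms of weight $1$ is $\varphi_1\wedge\psi=0$. Since $\psi\neq0$ involves no form of weight $1$, we get $\varphi_1=0$. Similarly $\psi_1=0$. The part free of $a^*,b^*$ now gives $\varphi_a\wedge\varphi_b\wedge\psi_a\wedge\psi_b=0$. By weights, either $\varphi_a\wedge\varphi_b=0$ or $\psi_a\wedge\psi_b=0$. That is, $\varphi\wedge\varphi=0$ or $\psi\wedge\psi=0$.

By (\ref{R1}), the kernel of the map $S^2(sl_2^*)\to\Lambda^4K^*$ is an $sl_2$-submodule. It contains an extreme weight vector and the invariant quadric, so it is everything, as $p>3$. Finally, the supports contain $a^*$, $b^*$ and non-zero forms of weights $2$ and $-2$. \qed

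\begin{proposition}\label{good}
The space $V^*$ contains a good subspace.
\end{proposition}
\pf Take $\omega$ from Theorem \ref{point} and keep the notation above. By Example \ref{goodW} we may assume that $\rho(\alpha,\alpha)\neq0$ for all non-zero $\alpha\in E$. Then the matrices (\ref{matrix}) span a subalgebra of $sl_2$ with no invariant line, so they span $sl_2$. Lemma \ref{twodim} applies for every choice of $\alpha_1,\alpha_2$. Hence the span of all $\rho(\alpha,\beta)$ consists of decomposable $2$-forms, and by Lemma \ref{linalg}a) they have a common factor $\tau\in K^*$.

Extend $\tau$ to $V$ and put $B=E\oplus\F\tau$. Then $d\alpha\in V^*\wedge\Lambda^{n-1}B$ for $\alpha\in E$. So $\omega$ and the forms $\iota_kd\alpha$, with $k\in B^\perp$ and $\alpha\in E$, lie in $L^*\cap\Lambda^{n-1}B$. If they did not span $\Lambda^{n-1}B$, some non-zero $\beta\in B$ would have zero product with all of them. Then $\beta\in E$, and $\iota_k\rho(\beta,\beta)=0$ for all $k$ in the hyperplane $B^\perp$ of $K$. This gives $\rho(\beta,\beta)=0$, a contradiction. \qed

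Let $B$ be a good subspace with basis $\beta_1,\dots,\beta_n$. We now write $K=B^\perp$ and $\nu=\beta_1\wedge\dots\wedge\beta_n$, and we choose $e_j$ with $\beta_i(e_j)=\delta_{ij}$. Any two elements of $B$ lie in a hyperplane, so (\ref{sym}) holds on $B$. The expression $d\alpha\wedge\beta\wedge\beta'$ on $B$ is then symmetric in $\alpha,\beta$ and skew in $\beta,\beta'$, so it is zero. Thus $dB\subset V^*\wedge\Lambda^{n-1}B$, that is, $[K,K,V,\dots,V]\subset K$. For $k\in K$ define a symmetric bilinear form $H_k$ on $B$ by
\begin{equation}\label{hess}
H_k(\beta_i,\beta_j)=\beta_i([e_1,\dots,e_{j-1},k,e_{j+1},\dots,e_n])=(-1)^{n-1}(d\beta_i\wedge\beta_j)(k,e_1,\dots,e_n).
\end{equation}
For $\alpha,\beta\in B$, we have $d\alpha\wedge\beta=0$ if and only if $H_k(\alpha,\beta)=0$ for all $k$.

\begin{lemma}\label{ext}
The space $\hat V=V\oplus\F z$, with $z$ central and bracket $[v_1,\dots,v_n]+\nu(v_1,\dots,v_n)z$, is an $n$-Lie algebra. Its algebra of inner derivations is $L$.
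\end{lemma}
\pf We must check that $\nu(a,[b_1,\dots,b_n])=\sum_i\nu(b_1,\dots,D(a)b_i,\dots,b_n)$. We may take all entries among the $e_j$ and the elements of $K$.

If $a$ has an entry $k\in K$, the left side is zero and $D(a)$ preserves $K$. Its trace on $V/K$ is either $0$ or $\pm(H_k(\beta_i,\beta_j)-H_k(\beta_j,\beta_i))=0$. So the right side is zero too.

Otherwise we may assume $a=(e_1,\dots,e_{n-1})$. If $b$ has two entries in $K$, both sides vanish. If $b=(e_1,\dots,e_n)$, both sides equal $\beta_n([e_1,\dots,e_n])$. If $b$ is obtained from this tuple by putting $k$ in place of $e_j$, the two sides are $H_k(\beta_n,\beta_j)$ and $H_k(\beta_j,\beta_n)$. The last assertion holds because $\iota_v\nu\in L^*$ for all $v$. \qed

We now assign to $V$ a type, an algebra $X$, a subspace $E\subset X^*$ and a number $r$.
\begin{itemize}
\item[-] {\em Type $SW$.} There is a subspace $E\subset V^*$ of dimension $n-1$ with $d\alpha\wedge\beta=0$ for all $\alpha,\beta\in E$. Put $X=V$ and $r=1$.
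\item[-] {\em Type $W$.} The algebra $V$ is not of type $SW$, and $d\lambda\wedge\lambda=0$ for some $\lambda\neq0$. Put $X=V$, $E=\F\lambda$, $r=n-1$ and $\nu=d\lambda$, and let $B$ be the support of $\nu$.
\item[-] {\em Type $S$.} We have $d\lambda\wedge\lambda\neq0$ for all non-zero $\lambda\in V^*$. Choose a good subspace $B$. Put $X=\hat V$, $r=n$ and $E=\F\lambda$, where $\lambda$ is the coefficient of $z$. Again $d\lambda=\nu$.
\end{itemize}
Let $L_0$ be the stabilizer of $E$ in $L$. It has codimension $r$, and we choose a basis $y_1,\dots,y_r$ of $L$ modulo $L_0$ as follows. In types $S$ and $W$, the operator $v\mapsto[e_1,\dots,e_{j-1},v,e_{j+1},\dots,e_n]$ sends $\lambda$ to $\beta_j$. We take these operators, except that in type $W$ we arrange $\beta_1=\lambda$ and omit the first one. In type $SW$, let $\omega$ span $\Lambda^{n-1}E$ and take $y_1=D(a)$ with $\omega(a)=1$. In this case $\omega\in L^*$ and $L_0=\ker\omega$. In types $S$, $W$, $SW$ respectively we then have
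\begin{equation}\label{dE}
d\lambda=\lambda y_1\wedge\dots\wedge\lambda y_n,\qquad d\lambda=\lambda\wedge\lambda y_1\wedge\dots\wedge\lambda y_{n-1},\qquad d\alpha=\omega\wedge\alpha y_1\quad(\alpha\in E).
\end{equation}

Put $X_0=X$, $X_1=E^\perp$ and $X_{k+1}=\{v\in X_k\mid Lv\subset X_k\}$ for $k\geq1$. These subspaces are $L_0$-stable. Their intersection is an ideal contained in $E^\perp$, and it is zero because $V$ is simple and $dE\neq0$. Let $G=\bigoplus G_k$ be the associated graded space. The maps
$$G_k\ni v\mapsto\sum_{|a|=k}x^{(a)}\otimes(y_1^{a_1}\cdots y_r^{a_r}v\bmod X_1)$$
embed $G$ in $\cO(r)\otimes E^*$, and $y_i$ induces $\partial_i$.

\begin{proposition}\label{graded}
The bracket of $X$ has filtration degree $-r$. It makes $G$ a graded subalgebra of the standard algebra of the same type, and $G$ contains all elements of degree at most $1$. In types $S$ and $W$, moreover:

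a) no non-zero $\xi\in\langle\partial_1,\dots,\partial_r\rangle$ kills $G_2$;

b) $G_2$ is not contained in $wG_1$ for any $w\in G_1$.
\end{proposition}
\pf Let $v_i\in X_{k_i}$ and $\alpha\in E$. Expand $\alpha(y^a[v_1,\dots,v_n])$ by the Leibniz rule and (\ref{dE}). Each term is a product in which $|a|+r$ operators $y_j$ are distributed among the $v_i$, and it vanishes unless each $v_i$ receives at least $k_i$ of them. So the result is zero if $|a|<\sum k_i-r$. In case of equality it is the coefficient of $x^{(a)}$ in the standard bracket. The sum $E+Ey_1+\dots+Ey_r$ has dimension $(r+1)\dim E$, by (\ref{dE}) and the injectivity of $d$ on $E$. This gives the claim on degrees $0$ and $1$.

In types $S$ and $W$ we have $X_2=K$, and $\lambda(y_iy_jk)=H_k(\lambda y_i,\lambda y_j)$ by (\ref{hess}). In type $W$ we also have $H_k(\lambda,\cdot)=0$. If $\sum\xi_i\partial_i\neq0$ kills $G_2$, then $\beta=\sum\xi_i\lambda y_i$ satisfies $d\beta\wedge B=0$, so $d\beta\in\F\nu$. In type $W$ this contradicts the injectivity of $d$. In type $S$ it gives $d\beta\wedge\beta=0$, which is excluded. If $G_2\subset wG_1$, all $H_k$ vanish on one hyperplane of $B$, so $V$ is of type $SW$. \qed

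\section{Classification of the graded algebras}
Let $\cL$ be the restricted subalgebra of $\End X$ generated by $L$. It acts on $X$ and on $V$ by derivations, and $[\cL,L]\subset L$. Let $\cL_0$ be the stabilizer in $\cL$ of $E$ in types $SW$ and $W$, and of $B$ in type $S$. Put $N=\dim\cL/\cL_0$. This section proves the following estimate.

\begin{theorem}\label{bound}
Suppose $\dim V\neq n+1$. Then $\dim V\geq(n-1)p^N$ in type $SW$, $\dim V\geq p^N-1$ in type $W$, and $\dim V\geq p^N-2$ in type $S$. In types $S$ and $W$ we have $G_2=\cO(r)_2$.
\end{theorem}

Filter $V$ by the images of the $X_k$. Then $\gr V=G$ in types $SW$ and $W$, and $\gr V=G/G_0$ in type $S$. In all cases $\cL_0$ consists of the elements of $\cL$ that preserve this filtration. For $k\geq1$, let $\Delta_k$ be the space of operators of degree $-k$ on $\gr V$ induced by the elements of $\cL$ that lower the filtration by at most $k$. Then
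$$N=\sum_{k\geq1}\dim\Delta_k.$$
Let $\delta\in\Delta_k$, and let $T$ be an inner derivation of $G$ of degree $j$. It is induced by an element of $L$, and $L$ lowers the filtration by at most $1$. Since $[\cL,L]\subset L$, we get
\begin{equation}\label{comm}
[\delta,T]=0\ \text{ if }j\le k-2,\qquad[\delta,T]\in\langle\partial_1,\dots,\partial_r\rangle\ \text{ if }j=k-1.
\end{equation}
In particular $\delta$ commutes with all $\partial_i$. So it is determined by its component with values in the lowest degree of $\gr V$.

\subsection{The case $SW$}
By (\ref{SWder}), $G$ is stable under $\partial$ and $sl_{n-1}$. So it is spanned by the $x^{(k)}e_i$ with $k\le s$, for some $s\geq1$. If $s=1$ and $n=3$, then $\dim V=n+1$. If $n\geq4$, then $s\geq2$, because $D(xe_3,xe_2,e_3,\dots,e_{n-1})$ sends $xe_1$ to $-x^2e_3$.

So let $s\geq2$. By (\ref{SWder}), $G$ is stable under $x^{(j)}E_{21}$ for $j<s$. Hence $\binom{s+1}{j}=0$ in $\F$ for $0<j<s$, and by symmetry for $j=s$. Thus $s+1=p^m$ and $\dim V=(n-1)p^m$.

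A non-zero $\delta\in\Delta_k$ has the form $\partial^k\otimes\phi$ with $k<p^m$. By (\ref{comm}), $[\phi,sl_{n-1}]$ consists of scalars, so $\phi$ is a scalar. For $0<j<k$, it follows that $\partial^k$ commutes with $x^{(j)}\partial-x^{(j-1)}E_{11}$. Applying the commutator to $x^{(k-j+1)}e_2$ gives $\binom kj=0$. So $k$ is one of $1,p,\dots,p^{m-1}$, and $N\le m$. This proves Theorem \ref{bound} in type $SW$.

\subsection{The cases $S$ and $W$}
Here $r\geq2$, and $G$ is closed under all brackets $\{\cdot,\cdot\}_{ij}$, in any linear coordinates. The letter $\xi$ denotes an element of $\langle\partial_1,\dots,\partial_r\rangle$.

\begin{lemma}\label{cubic}
Either $\dim V=n+1$, or $G$ contains all polynomials of degree at most $3$.
\end{lemma}
\pf We use properties a) and b) of Proposition \ref{graded}. If $\dim G_2\le1$, then $G_2$ is spanned by a quadric of rank $r\geq2$. No non-zero cubic has all its derivatives proportional to such a quadric. So $G_k=0$ for $k\geq3$, and $\dim V=n+1$.

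Let $\dim G_2\geq2$. We first find a square in $G_2$. Some non-zero $f\in G_2$ is degenerate, say $\xi f=0$ with $\xi\neq0$. By a), $w=\xi g\neq0$ for some $g\in G_2$. The brackets of $f$ and $g$ give $wU\subset G_2$, where $U$ is the space of derivatives of $f$. If $\dim U=1$, then $f$ is a square. If $w\in U$, then $w^2\in G_2$. Otherwise $x_1x_3,x_2x_3\in G_2$ in suitable coordinates, and $\{x_1x_3,x_2x_3\}_{12}=x_3^2$.

So assume $x_1^2\in G_2$. By b) there are $g\in G_2$ and $\xi$ with $\xi x_1=0$ and $\xi^2g=1$. Choose the other coordinates so that $x_2=\xi g$ and $\xi=\partial_2$. Then $\{x_1^2,g\}_{12}=2x_1x_2$ lies in $G_2$, so $G_2$ is stable under $x_2\partial_2-x_1\partial_1$. Projecting $g$ to the eigenvalue $2$, we get $x_2^2\in G_2$.

Suppose that $G_2$ contains all quadrics in $x_1,\dots,x_l$, where $2\le l<r$. By a), some $\xi g$ with $g\in G_2$ lies outside $\langle x_1,\dots,x_l\rangle$. Take it as $x_{l+1}$, and change $x_1,\dots,x_l$ linearly so that $\xi x_1=0$. The brackets of $x_1^2$ and $g$ give $x_1x_{l+1}\in G_2$. The brackets of this element with $x_i^2$ give $x_ix_{l+1}$ for $i\le l$. Finally $\{x_1x_{l+1},x_2x_{l+1}\}_{12}=x_{l+1}^2$. By induction, $G_2=\cO(r)_2$.

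The bracket $[x_1^2,x_2^2,x_3^2,x_4,\dots,x_r]$ in type $S$, and $[x_1^2,x_2^2,x_2,\dots,x_r]$ in type $W$, is a non-zero cubic. Since $\cO(r)_3$ is an irreducible $sl_r$-module, it lies in $G$. \qed

From now on we assume the second alternative. The next two lemmas follow the treatment of graded Lie algebras in \cite{KS}. Given $\um$ and $k\geq4$, let $T_k$ be the span of all $\{f,g\}_{ij}$, where $f,g$ are monomials of $\cO(r;\um)$ of degrees at least $3$ and $\deg f+\deg g=k+2$. It is an $sl_r$-submodule of $\cO(r;\um)_k$.

\begin{lemma}\label{gen}
The space $T_k$ contains every monomial of $\cO(r;\um)_k$, except possibly $\bar x$ and the monomials $x_i^{(p^t)}$ and $x_i^{(p^t)}x_j$ with $t\geq1$.
\end{lemma}
\pf Let $x^{(a)}\neq\bar x$ have degree $k$ and lie outside $T_k$. Call $j$ free if $a_j<p^{m_j}-1$. If $j$ is free, $i\neq j$ and $2\le s\le\min(a_i,k-2,p^{m_i}-2)$, then
$$\binom{a_i}{s}x^{(a)}=\{x_i^{(s+1)},x^{(a-s\epsilon_i+\epsilon_j)}\}_{ij}\in T_k,$$
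so $\binom{a_i}s=0$. Some $j$ is free, and $s=2$ gives $a_i\equiv0$ or $1\pmod p$ for all $i\neq j$. These indices are then free as well, so the congruence holds for every index.

Suppose $a_i\equiv a_j\equiv1$ with $i\neq j$. Then $x^{(a-\epsilon_i+\epsilon_j)}\in T_k$ by what was just shown, and applying $x_i\partial_j$ gives $x^{(a)}\in T_k$. So at most one $a_i$ is prime to $p$. As $k\geq4$, some $a_i$ has a non-zero $p$-adic digit in a position $t\geq1$. For $s=p^t$ we have $\binom{a_i}s\neq0$, which forces $k\le p^t+1$. \qed

Put $N_t=\#\{i\mid m_i>t\}$, so that $\sum_{t\geq0}N_t=|\um|$. For $t\geq1$ and $k\in\{p^t,p^t+1\}$, consider the map
$$\pi_k:\cO(r;\um)_k\to(\cO(r)_{k-p^t})^{N_t},\qquad f\mapsto(\partial_i^{p^t}f)_{m_i>t}.$$
It is a surjective map of $sl_r$-modules. Here $k\neq\deg\bar x$, since $p-1$ divides $\deg\bar x$. So $\ker\pi_k\subset T_k$ by Lemma \ref{gen}.

\begin{lemma}\label{G}
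In suitable linear coordinates and for a suitable $\um$,
$$\cO(r;\um)'\subset G\subset\cO(r;\um)+\sum_i\F x_i^{(p^{m_i})}.$$
\end{lemma}
\pf Let $M=\sum\partial_iG\subset G$. The subspaces $\{\xi\mid\xi^{p^t}M=0\}$ increase with $t$. Choose coordinates and $\um$ so that they equal $\langle\partial_i\mid m_i\le t\rangle$. Then $M\subset\cO(r;\um)$, which gives the second inclusion.

We show by induction that $\cO(r;\um)_k\subset G$ for $k<\deg\bar x$. This is known for $k\le3$. For $k\geq4$ the induction hypothesis gives $T_k\subset G$. By Lemma \ref{gen} we may assume $k\in\{p^t,p^t+1\}$, and it suffices to show that $\pi_k$ is surjective on $G_k\cap\cO(r;\um)$. If it is not, the image is a proper submodule of a sum of copies of an irreducible module. So $G_k\cap\cO(r;\um)$ is killed by $\xi^{p^t}$ for some non-zero $\xi\in\langle\partial_i\mid m_i>t\rangle$. This space contains $M_{p^t}$ if $k=p^t$, and its derivatives span $M_{p^t}$ if $k=p^t+1$. In both cases $\xi^{p^t}M_{p^t}=0$. As $M$ is stable under the $\partial_i$, we get $\xi^{p^t}M=0$, contrary to the choice of $\um$. \qed

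\noindent{\bf End of the proof of Theorem \ref{bound}.} By Lemma \ref{G}, $\dim G\geq p^{|\um|}-1$. So it suffices to show that $\dim\Delta_{p^t}\le N_t$, and that $\Delta_k=0$ if $k$ is not a power of $p$.

Let $\delta\in\Delta_1$. In type $W$ it is determined by a map $G_1\to G_0$. In type $S$, write $\partial_i\delta=Q_i(\partial)$ on $G_2$, with $Q_i$ quadratic. Computing $\partial_i\partial_j\delta$ on $G_3$ gives $Q_i\partial_j=Q_j\partial_i$. So $Q_i=\xi\partial_i$ for a single $\xi$, and $\delta=\xi$. In both types $\dim\Delta_1\le r=N_0$.

Let $\delta\in\Delta_k$ with $k\geq2$. By (\ref{comm}) it commutes with $sl_r$. We claim that $\delta$ is determined by its component $G_{k+1}\to G_1$. In type $S$ this is known. In type $W$ we must show that $\delta G_{k+1}=0$ implies $\delta G_k=0$. For $k=2$ this holds because $G_2$ has no non-zero invariant functional. For $k\geq3$ it holds because $\delta$ commutes with $D(x_1^{(2)},x_2,\dots,x_r)$, which has degree $1$ and sends $1$ to $\pm x_1$.

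There is no non-zero $sl_r$-map $G_3\to G_1$, so $\Delta_2=0$. Also $G_{k+1}=0$ for $k\geq\deg\bar x$. So let $3\le k<\deg\bar x$. For a generator $\{f,g\}_{ij}$ of $T_{k+1}$, both $f$ and $g$ lie in $G$ and have degree at most $k$. By (\ref{comm}), $\delta\{f,g\}_{ij}=\{f,\delta g\}_{ij}=0$. Thus $\delta T_{k+1}=0$.

If $k=p^t$, the component of $\delta$ factors through $\pi_{k+1}$, and $\dim\Delta_k\le N_t$ by Schur's lemma. If $k$ is not a power of $p$, Lemmas \ref{gen} and \ref{G} show that $x_j\partial_iG_{k+1}\subset T_{k+1}$ for $i\neq j$. Then $sl_r$ kills $\delta G_{k+1}\subset G_1$, so $\delta=0$. \qed

\section{The classification theorem}
For a restricted $\cL_0$-module $U$ let $\Co(U)=\Hom_{u(\cL_0)}(u(\cL),U)$, where $u$ denotes the restricted enveloping algebra. We recall some standard consequences of the Poincar\'e-Birkhoff-Witt theorem (see \cite{Bla}, \cite{St}). The algebra $A=\Co(\F)$ is isomorphic to $\cO(N;\underline1)$, and $\cL$ acts on it by derivations. The stabilizer of its maximal ideal $\fm$ is $\cL_0$. Each $\Co(U)$ is a free $A$-module with fiber $\Co(U)/\fm\Co(U)=U$.

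By an {\em $(A,\cL)$-module} we mean a finite-dimensional $A$-module $M$ with a restricted action of $\cL$ satisfying the Leibniz rule. The canonical map $M\to\Co(M/\fm M)$ is $A$-linear, is bijective on fibers, and has a free target. By Nakayama's lemma it is an isomorphism. Therefore:
\begin{itemize}
\item[(i)] $M$ is free over $A$, and the fiber of an $(A,\cL)$-submodule embeds in the fiber of $M$;
\item[(ii)] $\fm M$ contains no non-zero $\cL$-stable (equivalently, $L$-stable) subspace;
\item[(iii)] an $\cL_0$-invariant vector of the fiber lifts to an $\cL$-invariant vector of $M$.
\end{itemize}

The next lemma is essentially the theorem of Ree \cite{R} and Wilson \cite{W1} on generalized Witt algebras. We prove it in the form we need.

\begin{lemma}\label{ree}
Let $\cW\subset\Der A$ be a Lie subalgebra and a free $A$-module of rank $r$, whose fiber embeds in $(\fm/\fm^2)^*$. Suppose that $\fm$ contains no non-zero $\cW$-stable ideal. Then there is an isomorphism $A\cong\cO(r;\um)$ which takes $\cW$ to $\sum A\partial_i$.
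\end{lemma}
\pf Choose a basis $D_i$ of $\cW$ and elements $t_j\in\fm$ with $D_it_j=\delta_{ij}$. The $D_i$ commute. The map $f\mapsto\sum_a(D^af)(0)x^{(a)}$ embeds $A$ in the completion $\hat\cO$ of $\cO(r)$, and it takes $D_i$ to $\partial_i$. Let $\mathfrak d$ be the span of all $\partial_i^{p^t}$, and let $\mathfrak z\subset\mathfrak d$ be the annihilator of $A$. If $Z\in\mathfrak d$ and $ZA\subset\fm$, then $ZA=0$. So $\mathfrak d/\mathfrak z$ embeds in $(\fm/\fm^2)^*$.

The space $\mathfrak z$ is closed under $p$-th powers. After a linear change of the $\partial_i$, it therefore has a basis $Z_i^{p^l}$ ($1\le i\le r$, $l\geq0$), where $Z_i$ is $\partial_i^{p^{m_i}}$ plus terms of lower order and $m_i\geq1$. Then $|\um|\le N$. The common kernel of the $Z_i$ in $\hat\cO$ has dimension at most $p^{|\um|}$ and contains $A$. So it equals $A$, and $|\um|=N$.

Define an additive map $\sigma$ of $\mathfrak d$ by $\sigma(c\,\partial_i^{p^t})=c^{1/p}\partial_i^{p^{t-1}}$ for $t\geq1$, and $\sigma(c\,\partial_i)=0$. The elements $\sigma^lZ_i$, $1\le l\le m_i$, form a basis of $\mathfrak d/\mathfrak z$, and $\sigma^{m_i}Z_i=\partial_i$. Choose $u_j\in\fm$ dual to $\partial_j$ with respect to this basis.

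For $u\in\hat\cO$ with $u(0)=0$, the chain rule writes $\partial_i^{p^t}u^{(k)}$ as a sum over the partitions of the set $\mathbb Z/p^t$. Modulo $p$ only the partitions fixed by translations contribute, and these are the partitions into cosets of a subgroup. Since $f^p=f(0)^p$ in $\hat\cO$, we get for $Z\in\mathfrak d$
$$Zu^{(k)}=u^{(k-1)}Zu+\sum_{l\geq1,\ p^l\le k}u^{(k-p^l)}\big(((\sigma^lZ)u)(0)\big)^{p^l}.$$
So $Z_iu_j^{(k)}=0$, and $u_j^{(k)}\in A$, for $k<p^{m_j}$. The products $\prod u_j^{(a_j)}$ with $a_j<p^{m_j}$ have leading terms $x^{(a)}$, so they form a basis of $A$. The matrix $(\partial_iu_j)$ is invertible, so $\cW=\sum A\,\partial/\partial u_j$. \qed

\noindent{\bf Proof of Theorem \ref{main}.} In view of Proposition \ref{simple}, it remains to identify a given simple algebra $V$.

If $\dim V=n+1$, then $d:V^*\to\Lambda^nV^*$ is bijective, so every hyperplane of $V^*$ is good. By (\ref{sym}), $d\alpha\wedge\beta$ is a non-degenerate symmetric form on $V^*$. This says that $V\cong O^n$. From now on let $\dim V\neq n+1$.

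We define a perfect algebra $Y$ with $Y/Z(Y)=V$. In types $SW$ and $W$ let $Y=V$. In type $S$, let $Y=\hat V$ if $\nu\notin dV^*$. If $\nu\in dV^*$, let $Y=V$, and redefine $\lambda$ as the element of $V^*$ with $d\lambda=\nu$, and $E$ as $\F\lambda$. In both subcases of type $S$ we have $\lambda L=B$ and $\lambda\notin B$, so $L_0$ is unchanged. Since $d$ is injective on $Y^*$, the subspaces $B$ and $\F\lambda$ have the same stabilizer in $\cL$. So in all types $\cL_0$ is the stabilizer of $E\subset Y^*$, and $L\cap\cL_0=L_0$.

Put $\cN=\Co(Y/E^\perp)$. The canonical map $Y\to\cN$ is injective, because its kernel is an ideal contained in $E^\perp$. The $(A,\cL)$-submodule $\cW=AL$ of $\End A$ has fiber $L/L_0$. By (i), (ii) and Lemma \ref{ree}, we may assume that $A=\cO(r;\um)$ and $\cW=\sum A\partial_i$, for a new tuple $\um$ with $|\um|=N$.

\medskip
{\em Type $SW$.} By Theorem \ref{bound}, $V=\cN$ is a free $A$-module of rank $n-1$. Let $\sigma(a)\in\cW$ be the derivation of $A$ given by $D(a)$, so that
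\begin{equation}\label{leib}
[a_1,\dots,a_{n-1},fv]=f[a_1,\dots,a_{n-1},v]+(\sigma(a)f)\,v.
\end{equation}
The class of $\sigma(a)$ in the fiber is $\omega(a)y_1$, and $\omega$ factors through $V/\fm V$. So the elements $\sigma(fa_1,a_2,\dots,a_{n-1})-f\sigma(a)$ lie in $\fm\cW$. They span an $\cL$-stable subspace, which is zero by (ii). Thus $\sigma$ is $A$-multilinear, and $\sigma(a)=\det(a)\partial$ in a suitable basis of $V$. By (\ref{leib}), the bracket of $V$ differs from (\ref{SW}) by an alternating $A$-multilinear map in $n$ arguments. Such a map is zero on a module of rank $n-1$. So $V\cong SW^n(m)$.

\medskip
{\em Types $S$ and $W$.} Identify $\cN$ with $A$ by choosing a generator. The $(A,\cL)$-submodule $\cD=AL$ of $\End\cN$ is a Lie algebra. It lies in $A\oplus\cW$ and projects onto $\cW$. Its fiber is $L/\{x\mid\lambda x=0\}\cong B$, so it is free of rank $n$.

In type $W$ it follows that $\cD=A\oplus\cW$, and we let $\nabla_1,\dots,\nabla_n$ be the basis $1,\partial_1,\dots,\partial_{n-1}$. In type $S$ the projection $\cD\to\cW$ is an isomorphism. So $\cD$ has a basis of commuting operators $\nabla_i=\partial_i+c_i$ with $c_i\in A$. A common eigenvector of the $\nabla_i$ generates a $\cW$-stable ideal, so it is invertible. Taking it as the generator of $\cN$ makes all $c_i$ constant.

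The maps $h\det(\nabla_if_j)$, $h\in A$, form an $(A,\cL)$-submodule of rank one in $\Hom(\Lambda^n\cN,\cN)$, because $\cL$ acts on $\cN$ by first order operators which normalize $\cD$. Restriction to $Y$ identifies its fiber with the line spanned by $d\lambda:\Lambda^nY\to Y/E^\perp$, and this map is $\cL_0$-invariant. By (iii) there is an invertible $h$ such that $h\det(\nabla_if_j)$ is $\cL$-invariant and agrees with the bracket of $Y$ modulo $\fm\cN$. By (ii) it agrees with it exactly. So $Y$ is a subalgebra of $\cN$, equipped with a bracket (\ref{S}) or (\ref{W}).

We claim that $Y$ has codimension at most $1$ in $\cN$. Theorem \ref{bound} gives this directly, except in type $S$ with $Y=V$, where it gives codimension at most $2$. In that case filter $\cN$ by the order of vanishing. The algebra $L$ induces all $\partial_i$ on $\gr\cN$. The subalgebra $L_0$ induces the linear vector fields given by its action on $L/L_0$, and these include $sl_n$ because $G_2=\cO(n)_2$. Since $n>2$, the space $\gr Y$ meets the irreducible $sl_n$-module $\langle\partial_1\bar x,\dots,\partial_n\bar x\rangle$ non-trivially. So it contains this module, and hence $\cO(n;\um)'$. The claim follows.

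Since $Y$ is perfect, Lemma \ref{square}b) applied to $\cN/Y$ gives $[Y,\dots,Y,\cN]\subset Y$. Hence $\cN'=Y$ and $V\cong\cN'/Z(\cN')$. Lemma \ref{normal} brings $h$ and $c$ to the stated form. \qed

\end{document}
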